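\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGSO}{\mathrm{PGSO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\cw}{\varpi^\vee}

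\begin{document}
\title{Functoriality of the Tetrahedral Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venkatesh and Wang attach a number, generalizing the $6j$ symbol, to six representations of $\PGL_2$ over a local field. They proposed that it is really an invariant of the Langlands lift to $\PGSO_{12}$, where it should compare the Whittaker model with a generalized Bessel model.

We prove this for all tempered representations over all $p$-adic fields, whenever the lift satisfies the usual endoscopic character identities: the square of the symbol is a Mellin transform of a Bessel function of the lift. The main step is an analogue for $\PGSO_{12}$ of Wigner's integral over spherical tetrahedra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Six representations of the rotation group, placed on the edges of a tetrahedron, determine a number: the $6j$ symbol of Racah and Wigner. Regge found that it has more symmetry than the tetrahedron does. Venkatesh and Wang \cite{VW} extended the definition to $\PGL_2$ and its inner form over any local field, and discovered the group $\Spin_{12}$ behind Regge's symmetry. Their main theorems concern principal series. For general representations they made a proposal \cite[\S9.6]{VW}, which is the subject of this paper. We begin with the classical formula from which the proof grows.

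\subsection{The classical formula}
Let $\Theta_{ij}$ be the character placed on the edge $ij$, and $\{\pi\}$ the resulting symbol. Wigner showed that
\begin{equation}\label{classical}
\{\pi\}^2=\int_{\SO_3^4}\ \prod_{i<j}\Theta_{ij}(g_i^{-1}g_j)\,dg .
\end{equation}
Regard the $g_i$ as unit quaternions, that is, as the vertices of a spherical tetrahedron, and let $\Gamma$ be their Gram matrix. The measure in \eqref{classical} is then proportional to $d\Gamma/\sqrt{\det\Gamma}$. As a function of the six edge lengths, $\det\Gamma$ is invariant under the Weyl group of $\mathsf D_6$. One can therefore try to integrate a character of a \emph{group} of type $\mathsf D_6$ against the same density. We will find out what that integral means.

\subsection{What is proved here, and why}

\subsubsection{What?}
Let $F$ be a $p$-adic field. A generic representation $\Pi$ of the split adjoint group $\PGSO_{12}(F)$ has a Bessel function $j_\Pi(t)$ of one variable, attached to the highest weight of a half-spin representation of $\Spin_{12}$. Suppose that $\Pi$ is the lift of six tempered representations of $\PGL_2(F)$. We prove that, for suitable measures,
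\begin{equation}\label{intro}
\int_{F^\times}j_\Pi(t)\,|t|^{-7}\,d^\times t=\{\pi\}^2+\{\pi'\}^2 .
\end{equation}
Here $\pi'$ is the Jacquet--Langlands transfer of $\pi$, and at most one term on the right is nonzero. There is no restriction on $p$ or on the ramification.

Two qualifications should be made at once. First, the left side is a principal value. It is our interpretation of an averaging operator whose convergence is left open in \cite{VW}. Second, we do not construct the Langlands lifting. The proposal takes it as given, and we use only its character identities. What is known about their validity is recalled in Remark~\ref{existence}.

\subsubsection{Why?}
\begin{itemize}
\item[(a)] The left side of \eqref{intro} is the scalar obtained by averaging from the Whittaker model to the generalized Bessel model and back. So \eqref{intro} is the square of the identity proposed in \cite{VW}. The symbol itself is defined only up to sign.
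\item[(b)] The group $\Spin_{12}$, previously visible only for unramified representations, now governs all tempered ones. For six discrete series the lift is typically not induced from any parabolic subgroup, and endoscopy is essential.
\item[(c)] The left side makes sense for every generic tempered $\Pi$, whether or not it comes from a tetrahedron. The symmetry of the symbol then has a simple cause: different tetrahedra can have the same lift.
\end{itemize}

\subsubsection{Relation to earlier work}
The closest results are the Weyl symmetry and the unramified evaluation of \cite[\S5]{VW}. The Bessel model in question was introduced by Wan and Zhang \cite{WZ}, and its role is predicted by the duality of \cite{BZSV}. The $\mathsf D_6$ symmetry of tetrahedra appears in \cite{KKPR,Ru}. Boalch \cite{Bo} related Regge's symmetry to the root system $\mathsf D_4$, which will be our intermediate step.

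Over finite fields, Bessel functions were expressed through characters of tori by Curtis \cite{Cu}. Our $p$-adic substitute is a local trace formula in the manner of Arthur, Waldspurger and Beuzart-Plessis \cite{Ar1,Wa1,BP}, with a truncation argument going back to Harish-Chandra \cite{HC}. The treatment of Bessel functions follows ideas of \cite{CPSS,JY,LM}. The lemma on transfer factors is a group version, in a special case, of Kottwitz's theorem \cite{Ko1}; compare \cite{Wg} in equal characteristic.

\subsection{Outline}
Part 1 contains the statements. In \S\ref{sec:def} we define the symbol on $\PGSO_{12}$ and the lifting. In \S\ref{sec:main} we state the two main theorems and sketch the argument. Part 2 contains the proofs. The analysis is in \S\S\ref{sec:trunc}--\ref{sec:bessel}, and is applied to the root systems $\mathsf A_1^6$, $\mathsf D_6$ and $\mathsf D_4$ in \S\S\ref{sec:tetra}--\ref{sec:D4}. The three results are compared in \S\ref{sec:end}.

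\section{Review of harmonic analysis on $p$-adic groups}

\emph{This section only collects notation and quoted results.}

\subsection{Notation}
Let $F$ be a finite extension of $\mathbb Q_p$, with residue cardinality $q$ and a nontrivial additive character $\psi$. We identify groups with their $F$-points. The sign $\doteq$ means equality up to a positive constant depending only on the measures and on $\psi$. The letter $r$ denotes an unspecified exponent.

For a split reductive group $G$, let $A_G$ be the connected center, $K$ a hyperspecial subgroup, and $K(m)$ its congruence subgroups. Let $\Xi$ be Harish-Chandra's function and $D$ the Weyl discriminant. Put
\[
\sigma(g)=1+\log_q\|\Ad\, g\|,\qquad f^g(x)=f(g^{-1}xg),\qquad \theta^\natural=|D|^{1/2}\theta .
\]
A tempered character satisfies $|\Theta^\natural|\ll\sigma^r$. If $G$ is semisimple and $r$ is large, then $\Xi\sigma^{-r}$ is integrable on unipotent radicals, $|D|^{-1/2}\Xi\sigma^{-r}$ is integrable on $G$, and
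\begin{equation}\label{HCbound}
\int_{G_x\backslash G}(\Xi\sigma^{-r})(g^{-1}xg)\,dg\ll|D(x)|^{-1/2}
\end{equation}
for regular semisimple $x$. See \cite[\S\S1--2]{BP}.

\subsection{Strongly cuspidal functions}
A function $f$ is \emph{strongly cuspidal} if $\int_Uf(mu)\,du=0$ for every proper parabolic $MU$ and every $m\in M$. Equivalently, $\int_Uf(u^{-1}xu)\,du=0$ for all regular semisimple $x\in MU$. A \emph{quasi-character} is a class function having, near each semisimple element, a germ expansion of the same shape as that of a character. We use three facts.

\begin{itemize}
\item[(Q1)] If $f\in C_c^\infty(G)$ is strongly cuspidal, then $\theta_f=\int_{A_G\backslash G}f^g\,dg$ converges as a distribution. It is a quasi-character, and an integral of tempered characters \cite[Theorem 5.5.1, Proposition 5.6.1]{BP}.
\item[(Q2)] Near an elliptic semisimple element, every quasi-character agrees with some $\theta_f$ \cite[Corollary 5.7.2]{BP}.
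\item[(Q3)] Let $G=\PGSO_{2n}$, with Whittaker datum $(N,\psi)$, and fix a Bernstein block. There is an idempotent $e\in C_c^\infty(G)$ which has rank one on the generic, and rank zero on the other, irreducible tempered representations in the block. Moreover, for strongly cuspidal $f\in C_c^\infty(G)$ in the block,
\[
\int_{N\backslash G}k_f(g)\,dg=\theta_f(e),\qquad\text{where }k_f(g)=\int_Nf^g(n)\bar\psi(n)\,dn .
\]
\end{itemize}

Here is the source of (Q3). By \cite[Th\'eor\`eme 7.8]{Wa1} for the pair $(\SO_{2n},\SO_1)$, summed over the cosets of the image of $\SO_{2n}(F)$, the integral is the regular coefficient of the germ of $\theta_f$ at $1$. For an irreducible character this coefficient is the number of Whittaker functionals, and is computed by any sufficiently deep Rodier idempotent \cite{MW,Va}. The tempered characters of a block have only finitely many germs at $1$, so one idempotent serves for all of them.

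The Bernstein center acts on functions through right translation. It preserves strong cuspidality and commutes with $f\mapsto\theta_f$.

\subsection{Orthogonal similitudes}\label{simil}
Let $\gamma$ be a proper similitude, with multiplier $\nu$, of a split quadratic space of dimension $2n$. Put
\[
z=\lambda+\nu/\lambda,\qquad \delta=\lambda-\nu/\lambda,\qquad \det(\lambda-\gamma)=\lambda^n\chi(z),\qquad z_\gamma=\gamma+\nu\gamma^{-1},
\]
so that $\delta^2=z^2-4\nu$. The stable class of a generic $\gamma$ is determined by $\nu$, by $\chi$, and by an \emph{orientation}: the Pfaffian of $\gamma-\nu\gamma^{-1}$, which is known up to sign from $\chi$.

We call $\gamma$ \emph{principal} if $(u,(z-z_\gamma)^{-1}u)$ is a nonzero constant multiple of $1/\chi(z)$ for some vector $u$. These are the orthogonal analogues of companion matrices. For isotropic $u$ one has
\begin{equation}\label{resolvent}
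2\lambda\,(u,(\lambda-\gamma)^{-1}u)=\delta\,(u,(z-z_\gamma)^{-1}u).
\end{equation}

\part{Definitions and statements}

\section{The two symbols}\label{sec:def}

\subsection{The symbol for $\PGL_2$}
Let $R=\PGL_2(F)$. Let $\pi=(\pi_e)$ assign an irreducible tempered representation of $R$, with character $\Theta_e$, to each edge of a tetrahedron with vertices $1,2,3,4$. The product $\boxtimes_e(\pi_e\boxtimes\bar\pi_e)$ has one factor for each end of each edge. The group $R^4$ acts on it, the $i$th copy acting on the three factors at the vertex $i$.

Let $\Lambda^{\mathrm e}$ be contraction along the edges. The $R^4$-invariant functionals form a space of dimension at most one \cite{Pr}. Following \cite[\S3.4]{VW}, define $\Lambda^{\mathrm v}$ and $\{\pi\}$ by
\begin{equation}\label{VWdef}
\int_{R^4}\langle hv,w\rangle\,dh=\Lambda^{\mathrm v}(v)\overline{\Lambda^{\mathrm v}(w)},\qquad
\int_{R\backslash R^4}\Lambda^{\mathrm e}(hv)\,dh=\{\pi\}\,\Lambda^{\mathrm v}(v).
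\end{equation}
We take $\Lambda^{\mathrm v}$ real for the natural real structure, so $\{\pi\}$ is a real number defined up to sign. It is $0$ if there is no invariant functional. The second integral converges even with $\prod_e\Xi$ in place of $\Lambda^{\mathrm e}(hv)$ \cite[\S10.3]{VW}.

Give the compact inner form $R'$ the Haar measure transferred from $R$. Let $\{\pi'\}$ be the symbol of the six Jacquet--Langlands transfers, or $0$ if some $\pi_e$ is a principal series. By \cite{Pr}, at most one of $\{\pi\}$ and $\{\pi'\}$ is nonzero.

\subsection{Two models for $\PGSO_{12}$}\label{models}
Let $E$ be a symplectic space with basis $\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_3',\epsilon_2',\epsilon_1'$, where $\langle\epsilon_i,\epsilon_i'\rangle=1$. Write $*$ for the adjoint and $J$ for the $15$-dimensional space of self-adjoint endomorphisms. Let $N_E\subset\mathrm{GL}(E)$ be the upper unitriangular group, and $\mathsf f\in\mathfrak{sp}(E)$ a sum of negative simple root vectors.

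The space $V=F^2\otimes E=E\oplus E$ is quadratic. In $G=\PGSO(V)$ put
\[
\mathbf m(u)=\begin{pmatrix}u&0\\0&u^{*-1}\end{pmatrix},\quad
\mathbf n(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\quad
\cw(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\quad
w_t=\begin{pmatrix}0&-t\\1&0\end{pmatrix}.
\]
The cocharacter $\cw$ is the highest weight of a half-spin representation $\mathbb S$ of the dual group $\Spin_{12}$.

The Whittaker model is defined by $N=\mathbf m(N_E)\mathbf n(J)$ and the character
\[
\psi(\mathbf m(u)\mathbf n(X))=\psi\bigl(\tr(\mathsf fu)+\langle\epsilon_1,X\epsilon_2\rangle\bigr).
\]
The generalized Bessel model is defined by $H=\PGL_2\ltimes U$. Here $\PGL_2$ acts on $F^2$, and $U$ is the unipotent radical of the stabilizer of $F^2\otimes(\text{the flag of }E)$. The character of $H$ is trivial on $\PGL_2$ and equals $\psi(\frac12\tr((1\otimes\mathsf f)u))$ on $U$.

The two characters agree on $Z=H\cap N=\mathbf m(N_E)\mathbf n(J_0)$, where $J_0\subset J$ is the $7$-dimensional space of upper triangular elements with scalar diagonal. We denote both by $\psi$.

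\subsection{The symbol for $\PGSO_{12}$}
Averaging over $Z\backslash N$ should take the normalized Bessel functional to $c$ times the normalized Whittaker functional. The proposal of \cite{VW} is that $c$ pulls back to the tetrahedral symbol. The adjoint operation is averaging over $Z\backslash H$. In the composite the normalizations cancel, so that formally
\[
|c|^2\,W(1)=\int_{Z\backslash N}\int_{Z\backslash H}W(hn)\bar\psi(h)\bar\psi(n)\,dh\,dn
\]
for $W$ in the Whittaker model. Now $Z\backslash N=J/J_0$. The elements $w_t\mathbf n(X_0)$ with $X_0\in J_0$ fill a dense open subset of $Z\backslash H$, with measure $|t|^{-7}d^\times t\,dX_0$. We give the double integral a meaning by integrating over $t$ last.

\begin{definition}\label{symboldef}
For a generic irreducible tempered representation $\Pi$ of $G$, put
\[
j_\Pi(t)\,W(1)=\int_J^{\mathrm{st}}W(w_t\mathbf n(X))\bar\psi(\mathbf n(X))\,dX,\qquad
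\{\Pi\}^2=\lim_{B\to\infty}\int_{|t|\le B}j_\Pi(t)|t|^{-7}d^\times t .
\]
\end{definition}

The first integral is the eventual value of integrals over growing compact subgroups. Both expressions will be shown to exist. The formula of \cite[Theorem 5.2.1]{VW} suggests the shape of the answer: as $t\to0$, the integrand behaves like $|t|^{1/2}$ times the eigenvalues of the parameter on $\mathbb S$, which accounts for the poles of $L(\frac12,\mathbb S)$.

\subsection{The lifting}
Each pair of opposite edges gives a map $\SL_2^2\to\SO_4$. Together they give $\SL_2^6\to\Spin_{12}$, normalized so that $\mathbb S$ restricts to the sum of the triple products at the four vertices \cite[\S4]{VW}. This map factors as
\[
\SL_2^4\times\SL_2^2\longrightarrow\Spin_8\times\SL_2^2\longrightarrow\Spin_{12},
\]
where the last two copies of $\SL_2$ belong to the edges $13$ and $24$. Both steps are endoscopic. The endoscopic groups are
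\[
\mathrm G(\SO_4\times\SO_4)/\Gm\ \text{ for }\PGSO_8,\qquad \mathrm G(\SO_8\times\SO_4)/\Gm\ \text{ for }\PGSO_{12}.
\]
We pull characters back to them from their adjoint groups $R^4$ and $\PGSO_8\times R^2$. Transfer factors have the Whittaker normalization. The transfer of a stable tempered virtual character is a tempered virtual character \cite{Ar2}. The \emph{generic part} of a virtual character is obtained by deleting its nongeneric terms.

\begin{definition}\label{liftdef}
Let $\Theta^{(8)}$ be the transfer of $\Theta_{12}\Theta_{34}\Theta_{14}\Theta_{23}$ to $\PGSO_8$. Let $S$ be a stable tempered virtual character with the same generic part as $\Theta^{(8)}$. The transfer $\Theta^{(12)}$ of $S\,\Theta_{13}\Theta_{24}$ to $\PGSO_{12}$ is called a \emph{lifted character} of $\pi$. If its generic part is the character of an irreducible $\Pi$, we call $\Pi$ a \emph{lift} of $\pi$.
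\end{definition}

\begin{remark}\label{existence}
Under the standard desiderata of the local Langlands correspondence, $S$ is the stable character of a packet, and $\Pi$ is the generic member of the packet of the composite parameter.

Unconditionally, we have the following. If some $\pi_e$ is a principal series, number the vertices so that $e=12$. Then $\Theta^{(8)}$ is induced and already stable, so a lifted character exists. If each pair of opposite edges carries a principal series, then $\Theta^{(12)}$ is induced from a Levi subgroup of type $\mathsf A_1^3$, and its generic constituent is a lift. In general the character identities are proved by Xu \cite{Xu}, but only after symmetrizing under an outer automorphism. Our argument is linear in the characters, so it applies to these symmetrized identities as well.
\end{remark}

\section{The main theorems}\label{sec:main}

\subsection{Functoriality}

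\begin{theorem}\label{main}
There is a constant $C>0$, depending only on the measures and on $\psi$, with the following property. Let $\pi$ be any six irreducible tempered representations of $\PGL_2(F)$, and let $\sum a_\Pi\Theta_\Pi$ be a lifted character of $\pi$. Then
\[
\sum_{\Pi\text{ generic}}a_\Pi\{\Pi\}^2=C\bigl(\{\pi\}^2+\{\pi'\}^2\bigr).
\]
In particular, $\{\Pi\}^2=C(\{\pi\}^2+\{\pi'\}^2)$ for every lift $\Pi$ of $\pi$.
\end{theorem}

Rescaling the measure on $J$ makes $C=1$.

\subsection{Wigner's formula for $\PGSO_{12}$}\label{defC}
Consider data
\[
\nu\in F^\times,\qquad y\in F,\qquad \pp=z^3+p_1z^2+p_2z+p_3,\qquad \qq=y^2z^2+q_1z+q_0 .
\]
Let $\cC$ be the space of such data modulo rescaling of $z$. The weights of $\nu,y,p_i,q_1,q_0$ are $2,1,i,3,4$. Letting $\nu$ run through the square classes, we get a measure
\[
d\mm=|\nu|^{-7}\,dp_1\,dp_2\,dp_3\,dy\,dq_1\,dq_0 .
\]
To a generic point of $\cC$ we attach the class of a principal element $x\in\PGSO_{12}$ with
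\begin{equation}\label{chi}
\chi=\pp^2-(z^2-4\nu)\,\qq .
\end{equation}
Its orientation is a fixed multiple of $\pp(2\sqrt\nu)\pp(-2\sqrt\nu)$. The multiple is chosen so that the degenerate data $\nu=t$, $\pp=(z-1-t)^3$, $\qq=0$ correspond to $\cw(t)$.

\begin{theorem}\label{wigner12}
Let $\Pi$ be any irreducible tempered representation of $\PGSO_{12}(F)$. The integral below converges absolutely, and
\[
\int_{\cC}\Theta_\Pi(x)\,d\mm\doteq\begin{cases}\{\Pi\}^2&\text{if $\Pi$ is generic,}\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

This theorem does not involve the Langlands correspondence.

\subsection{A sketch of the proofs}
A Bessel function is an oscillatory integral of a character over a double coset of $N$. For the particular exponent $-7$, integration over a torus turns the oscillating factors into delta functions. What remains, modulo conjugation, is $\cC$. This gives Theorem~\ref{wigner12}.

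A point of $\cC$, together with an oriented factorization of $\chi$ into three quadratics, turns out to be a spherical tetrahedron with $\det\Gamma=4y^2$. Transfer factors equal $1$ on principal elements. So each endoscopic step simply adds a factorization of $\chi$ to the data, and after two steps we reach \eqref{classical}. Between the steps, $S$ must be replaced by $\Theta^{(8)}$. This is permitted by a second computation, which shows that the intermediate integral kills the nongeneric representations of $\PGSO_8$.

\part{Proofs}

\section{Truncated orbital integrals}\label{sec:trunc}

\subsection{Truncation by a vector}
Let $G$ be split semisimple, and let $\mathbb V$ be a representation with finite kernel, normed by a lattice. Call $(x,v)\in G\times\mathbb V$ \emph{generic} if $x$ is regular semisimple and $v$ has a nonzero component, relative to the torus $G_x$, at each vertex of the weight polytope. Let $\ell=\ell(x,v)\ge1$ be a logarithmic norm on the variety of generic pairs \cite[\S18]{Ko2}.

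Let $f$ be strongly cuspidal and bi-invariant under an open subgroup, with $|f|\ll\Xi q^{-2\varepsilon\sigma}$ for some $\varepsilon>0$. Besides compactly supported functions, this includes coefficients of discrete series. If $f$ is such a coefficient and $f(1)$ is the formal degree, then $\theta_f$ is the character, by Schur orthogonality.

\begin{lemma}\label{trunc}
For generic $(x,v)$ and $n\ge0$, consider $\int_{\|g^{-1}v\|\le q^n}f(g^{-1}xg)\,dg$.
\begin{itemize}
\item[(a)] With $|f|$ in place of $f$, it is $O(|D(x)|^{-1/2}(n+\ell)^r)$.
\item[(b)] It is $O(|D(x)|^{-1/2}\ell^r)$ uniformly in $n$, and tends to $\theta_f(x)$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Xi'=\Xi q^{-\varepsilon\sigma}$ and let $h\ge\ell$. If $\sigma(g^{-1}xg)\le h$, then $g\in G_xg_0$ with $\sigma(g_0)\ll h$ \cite[\S\S18, 20]{Ko2}. By genericity,
\begin{equation}\label{lower}
\|g^{-1}v\|\ge q^{-C_0h}\|g^{-1}\|\qquad\text{whenever }\sigma(g^{-1}xg)\le h,
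\end{equation}
where the last norm is the operator norm on $\mathbb V$. Thus $G_xg$ meets the domain of integration in volume $O((n+h)^r)$. With \eqref{HCbound} this proves (a), even for $\Xi'$. The same bound holds for the domain $\sigma(g)\ll n$.

\begin{claim}
For each $C_1$ there is $C_2$ such that, if $\sigma(g)\ge C_2h$, then
\[
\Bigl|\int_{K(C_1h)g}f(y^{-1}xy)\,dy\Bigr|\ll q^{-\varepsilon h}\int_{K(C_1h)g}\Xi'(y^{-1}xy)\,dy .
\]
\end{claim}

Write $g=k_1ak_2$ with $|\alpha(a)|\le1$ for all simple roots. For one of them, $-\log|\alpha(a)|\gg\sigma(g)$. Let $P$ be the corresponding maximal parabolic, conjugated by $k_2$, and $U$ its radical. Fix a large $C'$. Choose a compact open subgroup $U_1\subset U$ which contains $\{\sigma(u)\le C'h\}$ and on which $\sigma\ll C'h$.

For $C_2$ large, $K(C_1h)g$ is a union of cosets $yU_1$, and we treat each separately. If $\sigma(y^{-1}xy)>h$ on the whole coset, there is nothing to prove. So suppose that $x'=y^{-1}xy$ has $\sigma(x')\le h$.

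Consider the line $\wedge^{\dim U}\mathfrak u$, whose stabilizer is $P$. The element $y$ contracts it more strongly than the other weight spaces of $\wedge^{\dim U}\mathfrak g$, by a factor $|\alpha(a)|$. Since $\sigma(yx'y^{-1})\ll h$, the element $x'$ moves this line by at most $q^{O(h)}|\alpha(a)|$. So for $C_2$ large there is $x''\in P$ so close to $x'$ that $|D(x'')|=|D(x)|$ and $f(u^{-1}x'u)=f(u^{-1}x''u)$ on $U_1$.

The last function has integral $0$ over $U$. The map $u\mapsto x''^{-1}u^{-1}x''u$ has an inverse that is polynomial in $u$, $x''$ and $D(x'')^{-1}$. Hence the integral over $U\setminus U_1$ is at most $q^{O(h)-cC'h}$ for some $c>0$. On the other hand, $\int_{U_1}\Xi'(u^{-1}x'u)\,du\ge q^{-O(h)}$. Taking $C'$ large proves the claim.

Now take $h=n/C_3$ with $C_3$ large, and suppose $h\ge\ell$. By \eqref{lower}, we may add the condition $\|g^{-1}\|\le q^{n+C_0h}$ to the domain of integration. The error is $O(|D(x)|^{-1/2}n^rq^{-\varepsilon h})$. The new domain is left invariant under some $K(C_1h)$, contains $\{\sigma\le C_2h\}$, and lies in $\{\sigma\ll n\}$. The balls $\sigma\le n$ and $\sigma\le n+1$ have the same three properties. By the claim, the three integrals agree up to the same error. So they have a common limit, which is $\theta_f(x)$ by definition. Using (a) for $n\le C_3\ell$, we obtain (b).
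\end{proof}

If $f$ has compact support and $h$ is large, the integral in the claim vanishes. Hence, for $f'\in C_c^\infty(G)$ supported on regular semisimple elements, the function $g\mapsto\int f^gf'$ has compact support. For reductive $G$ the same proof gives compact support modulo $A_G$.

\subsection{Every quasi-character occurs}

\begin{lemma}\label{surj}
Let $G$ be split reductive. Every quasi-character whose support is compact modulo conjugation equals $\theta_f$ for some strongly cuspidal $f\in C_c^\infty(G)$.
\end{lemma}

\begin{proof}
We may multiply $f$ by invariant locally constant functions, so the question is local near a semisimple element $x$. By (Q2) we may assume that $G_x$ lies in a maximal proper Levi subgroup $M$. Let $MU$ and $M\bar U$ be its two parabolics, and assume the lemma for $M$.

Let $\mathcal V$ be the space of strongly cuspidal test functions on a small invariant neighbourhood of $x$ in $M$, on which $\det(1-\Ad\,m\mid\mathfrak g/\mathfrak m)\ne0$. For $\phi\in C_c^\infty(G)\otimes\mathcal V$, let $f_\phi$ be its pushforward under the submersion $(g,m)\mapsto g^{-1}mg$. Let $G$ act on $\phi$ by left translation in $g$. The subgroup $A_M$ does not change $f_\phi$.

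Choose $a_0\in A_M$, noncompact modulo $A_G$, which is a product of elements of $U$ and $\bar U$. By telescoping,
\[
(a_0-1)\phi=\phi_++\phi_-,
\]
where $\phi_+$ is a sum of terms $(u-1)\phi'$ with $u\in U$, and $\phi_-$ is a similar sum with $u\in\bar U$. Put $f=f_{\phi_+}=-f_{\phi_-}$.

This function is strongly cuspidal. Indeed, after conjugation we must integrate along the radical of a parabolic containing a regular element of $M$. If the radical is $U$ or $\bar U$, use the first or the second expression for $f$. Otherwise it meets $M$ in a nontrivial unipotent radical, and we use the definition of $\mathcal V$.

To compute $\theta_f$, let $f'$ be a test function with regular semisimple support. The function $B_\phi(g,h)=\int_M\phi(g,m)f'(h^{-1}mh)\,dm$ has compact support on $G\times A_M\backslash G$, by the observation above applied to $M$. For large $n$,
\[
\theta_f(f')=\iint B_{\phi_+}w,\qquad w(g,h)=\operatorname{vol}\{a\in A_G\backslash A_M:\ \sigma(h^{-1}ag)\le n\}.
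\]
Write $w=w_++w_-$, where $w_+$ counts those $a$ that contract $U$. For large $n$, on any fixed compact set, $w_+$ is left $U$-invariant in $g$ and $w_-$ is left $\bar U$-invariant. Therefore
\[
\theta_f(f')=\iint B_{\phi_+}w_-=\iint B_{(a_0-1)\phi}\,w_-=c\iint B_\phi ,
\]
with $c\neq0$, because translation by $a_0$ changes $w_-$ by a nonzero constant. So $\theta_f$ is induced from $c\int_G\theta_{\phi(g,\cdot)}\,dg$, which is an arbitrary quasi-character near $x$ in $M$. Since $G_x\subset M$, every quasi-character near $x$ in $G$ arises in this way.
\end{proof}

\section{Bessel functions and characters}\label{sec:bessel}

In this section $G$ is $\PGSO_8$ or $\PGSO_{12}$, with Borel subgroup $TN$. Let $\cw$ be a fundamental coweight. Write $\delta_N(\cw(t))=|t|^d$ for its modulus, and $\sigma(t)=\sigma(\cw(t))$.

\subsection{Bessel operators}
Recall that $x$ is \emph{relevant} if $\psi(nxn')=\psi(nn')$ is well defined on $NxN$. Fix a Weyl element $w$, and put $N_w=N\cap w^{-1}Nw$. Fix a compactly supported complex measure $\rho$ on the set of $x\in Tw$ for which all $\cw(t)x$ are relevant. For smooth $W\in\operatorname{Ind}_N^G\psi$, put
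\[
T_tW(g)=\int d\rho(x)\int^{\mathrm{st}}_{N_w\backslash N}W(\cw(t)xng)\,\bar\psi(n)\,dn .
\]
The inner integral is the limit of integrals over the images of compact open subgroups $N_m$ exhausting $N$.

\begin{lemma}\label{bessel}
Fix a Bernstein block.
\begin{itemize}
\item[(a)] The integral stabilizes, and $T_t$ acts on the block by an element $\zeta_t$ of its center.
\item[(b)] There is a scalar function $j_\infty$, independent of the block, such that $\zeta_t=j_\infty(t)$ for large $|t|$.
\item[(c)] For bounded $|t|$, we have $|\zeta_t|\ll|t|^{d/2}\sigma(t)^r$ on the generic tempered representations. For fixed $f\in C_c^\infty(G)$, the function $\zeta_tf$ is supported where $\sigma\ll\sigma(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a simple root $\alpha_i$, let $P_i=M_iU_i$ be the maximal parabolic. Let $\Delta_i$ be the regular function with $\Delta_i(pw_0n)=\det(\Ad\,p\mid\mathfrak u_i)^{-1}$. It is bi-invariant under $N$, and vanishes exactly off the open cell $P_iw_0N$. Let $e_m$ be averaging over $N_m$ against $\bar\psi$. Fix the level of $W$.

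Regard $W$ as a vector in $\operatorname{Ind}_{P_i}^G(\operatorname{Ind}_N^{P_i}\psi)$, and pass to the $U_i$-coinvariants of the inducing representation. This retains exactly the germ of $W(ak)$ as $\alpha_i(a)\to0$. In any representation induced from $M_i$, the operator $e_m$ with $m$ large takes a given vector to one supported in the open cell \cite[\S\S1--2]{CS}. Apply this to all $W$ of the given level at once, viewed as one vector-valued function. We obtain $m$ and $\varepsilon$ such that
\begin{equation}\label{CSeq}
e_mW(ak)=0\quad\text{if }|\alpha_i(a)|<\varepsilon\text{ and }|\Delta_i(k)|<\varepsilon\text{ for some }i .
\end{equation}

Suppose that $|t|$ and all $|\Delta_i(g)|$ are bounded, and that $e_mW(\cw(t)g)\ne0$. Write $g=nak$, and write the valuation of $a$ as $\sum c_j\alpha_j^\vee$. If $c_i$ is large then $\Delta_i(k)$ is small, so \eqref{CSeq} bounds $\langle\alpha_i,\sum c_j\alpha_j^\vee\rangle$ from above. A Cartan matrix has nonpositive off-diagonal entries, and the inverses of its principal submatrices have nonnegative entries. It follows that \emph{all the $c_i$ are bounded above}.

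For $g=xn$, this confines $n$ to a compact subset of $N_w\backslash N$ independent of $t$. So the integral stabilizes, and for bounded $|t|$,
\begin{equation}\label{finite}
T_tW(1)=W'(\cw(t)),
\end{equation}
where $W'$ is a fixed finite combination of translates of $W$. In particular, $T_t$ is the transpose of an endomorphism of the compactly induced Gelfand--Graev representation. On a generic block, that representation is finitely generated and its endomorphism ring is the center \cite[\S4]{BH}. This proves (a). On other blocks the Whittaker space is zero, and we may take $\zeta_t=j_\infty(t)$.

The first assertion of (c) follows from \eqref{finite}. Indeed, tempered Whittaker functions are $O(\Xi)$ on $T$, locally uniformly in tempered families. Jacquet modules of finitely generated representations are admissible over the center. So \eqref{finite} also shows that, as $t\to0$ along powers of a uniformizer, the $\zeta_t$ satisfy a monic linear recurrence with central coefficients. This gives the assertion on supports.

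For (b), take $t=1$ in the bound on the $c_i$, and recall that $W(ak)=0$ unless all $|\alpha_i(a)|\ll1$. The restriction of $e_mW$ to $\{|\Delta_i|\le1\ \forall i\}$ therefore has fixed compact support modulo $N$, and varies in a finite-dimensional space. The only relevant double coset on which all the $\Delta_i$ vanish is $N$. By the Gelfand--Kazhdan principle, a compactly supported Whittaker function vanishing at $1$ is the sum of one killed by some $e_{m'}$ and one vanishing on this locus. Since all $\Delta_i(\cw(t)x)\to0$ as $|t|\to\infty$, both terms have integral $0$ for large $|t|$. So (b) holds with $j_\infty(t)=T_tW_0(1)$, for any compactly supported $W_0$ with $W_0(1)=1$.
\end{proof}

\subsection{A criterion}
For $f\in C_c^\infty(G)$, put
\[
O_t(f)=\int d\rho(x)\int_{N\cw(t)xN}f\bar\psi .
\]
If $f$ lies in one block, then $O_t(f^g)=k_{\zeta_tf}(g)$. Let $v$ be a highest weight vector in a nontrivial irreducible representation. We choose the norm to be invariant under the normalizer of the Iwahori subgroup adapted to $\psi$. Let $\kappa_n(t,g)$ be the indicator function of $\|g^{-1}\cw(\sqrt t)v\|\le q^n$. For a fixed $k<d/2$, put
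\[
I_n(f)=\int_{F^\times}\int_{N\backslash G}O_t(f^g)\,\kappa_n(t,g)\,dg\ |t|^{-k}d^\times t .
\]

\begin{proposition}\label{criterion}
The integral $I_n(f)$ converges absolutely for strongly cuspidal $f\in C_c^\infty(G)$. Suppose that $I_n(f)\to\int\theta_f\,d\mm$ for all such $f$, where $\mm$ is a measure on $G$ for which every $|D|^{-1/2}\sigma^r$ is integrable. Then, for irreducible tempered $\Pi$,
\[
\int\Theta_\Pi\,d\mm=\lim_{B\to\infty}\int_{|t|\le B}\zeta_t(\Pi)|t|^{-k}d^\times t
\]
if $\Pi$ is generic, and $\int\Theta_\Pi\,d\mm=0$ otherwise.
\end{proposition}

\begin{proof}
We may take $f$ in one block. We have
\[
k_f(ak_1)=\delta_N(a)\int_Nf^{k_1}(n)\bar\psi(ana^{-1})\,dn\qquad(a\in T,\ k_1\in K).
\]
This vanishes if some $|\alpha_i(a)|$ is large in terms of the level of $f$. If $f$ is supported in $\sigma\le h$, it also vanishes when some $|\alpha_i(a)|\le q^{-Ch}$, by strong cuspidality. So $k_f$ has compact support.

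The function $k_{\zeta_tf}$ is the restriction to the diagonal of a kernel of fixed level on $L^2(N\backslash G,\psi)$. The spectrum of this space is generic and tempered, so the kernel is $O(\delta_N(a)\sup|\zeta_t|)$, with the supremum over such representations. Lemma~\ref{bessel}(c) now gives
\[
\int_{N\backslash G}|O_t(f^g)|\,dg\ll|t|^{d/2}\sigma(t)^r\qquad(|t|\text{ bounded}).
\]
For large $|t|$ we have $O_t(f^g)=j_\infty(t)k_f(g)$, and $\kappa_n$ bounds $|t|$. This proves absolute convergence.

Take for $f$ the coefficient of the minimal vector in a simple supercuspidal representation \cite{RY}. Then $k_f$ is a nonzero multiple of $|W|^2$, with $W$ supported on $N$ times the normalizer of the Iwahori subgroup. On that set $\|g^{-1}v\|$ is constant. So the convergence of $I_n(f)$ says that $\int_{1<|t|\le B}j_\infty(t)|t|^{-k}d^\times t$ has a limit. Returning to general $f$ and using (Q3), we get
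\begin{equation}\label{thetaf}
\int\theta_f\,d\mm=\lim_{B\to\infty}\int_{|t|\le B}\theta_f(\zeta_te)\,|t|^{-k}d^\times t .
\end{equation}

Let $\theta_h$ be the restriction of $\Theta_\Pi$ to the set where all eigenvalues of $\Ad\,g$ have absolute value at most $q^h$. We check, following Clozel \cite{Cl}, that $\theta_h$ lies in the block of $\Pi$. Stratify $G$ by the valuations of the eigenvalues. On a stratum of noncompact elements, Casselman's theorem \cite{Ca} says that $\Theta_\Pi$ is induced from the character of a Jacquet module, restricted to one stratum of the Levi subgroup. That restriction preserves blocks, by induction on the rank and because blocks are stable under unramified twists. The compact stratum follows by subtraction.

By Lemma~\ref{surj}, $\theta_h=\theta_f$ for some $f$, which we may project to the block of $\Pi$. So \eqref{thetaf} holds for $\theta_h$. Now let $h\to\infty$. For large $|t|$, the integrand is $j_\infty(t)\theta_h(e)|t|^{-k}$. For bounded $|t|$, the Plancherel formula gives $|\zeta_te|\ll|t|^{d/2}\sigma(t)^r\,\Xi$, since $e$ kills the nongeneric tempered representations. Moreover $\zeta_te$ is supported where $\sigma\ll\sigma(t)$. So dominated convergence applies, and \eqref{thetaf} holds for $\Theta_\Pi$. Finally, $\Theta_\Pi(\zeta_te)=\zeta_t(\Pi)\operatorname{rank}\Pi(e)$.
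\end{proof}

\section{The space of tetrahedra}\label{sec:tetra}

\subsection{Three varieties}\label{three}
All varieties in this section are taken up to birational equivalence. Let $T$ be the maximal torus of $\PGSO_{12}$. Let $\WW\supset\WW_1\supset\WW_2$ be the Weyl groups of $\mathsf D_6\supset\mathsf D_4\mathsf A_1^2\supset\mathsf A_1^6$, with discriminants $D,D_1,D_2$. By \S\ref{defC} there is a map $\cC\to T/\WW$. It has degree $4$, since we may change the sign of $y$, and that of $\pp$ modulo $z^2-4\nu$. Put
\[
\cC_i=\cC\times_{T/\WW}T/\WW_i .
\]
If $dt$ is an invariant volume form on $T$, then $\Omega=\nu\,(dt)^{\otimes2}/y^2$ is a rational section of the square of the canonical bundle of $\cC$. Put $d\mu=|\Omega|^{1/2}$, and use the same symbol for its pullbacks.

We will use Steinberg's Jacobian formula \cite[\S8]{St} in the following form. For $\nu=1$ and $n$ even, the first $n-2$ nonleading coefficients of $\chi$, together with square roots of $\chi(\pm2)$, are coordinates on the adjoint quotient of $\Spin_{2n}$. The product of their differentials is a constant times $D^{1/2}dt$. Applied to \eqref{chi}, this gives
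\begin{equation}\label{mmu}
d\mm\doteq|D|^{1/2}d\mu .
\end{equation}
Here and below we check identities of algebraic forms over $\bar F$, where all multipliers can be scaled to $1$.

\begin{lemma}\label{C2}
Up to sets of measure zero, $\cC_2(F)$ is the disjoint union of $R\backslash R^4/R$ and $R'\backslash R'^4/R'$. The map to $(R/\!/R)^6$ is given by the classes of the $g_i^{-1}g_j$, and the quotient measure is $\doteq|D_2|^{1/2}d\mu$.
\end{lemma}

\begin{proof}
To four quaternions attach their Gram matrix $\Gamma=(\tr g_i\bar g_j)$ and their determinant $2y$, so that $\det\Gamma=4y^2$. Let $\mathcal T$ be the variety of pairs $(\Gamma,y)$, modulo rescaling of the $g_i$. Its $F$-points are quadruples of lines in an oriented quadratic space of dimension $4$, up to similitude. So $\mathcal T(F)$ is the disjoint union in the statement.

Scale the diagonal of $\Gamma$ to $2$. Let $a_j=\Gamma_{1,j+1}$, and let $a_j'$ be the entry on the opposite edge. The image of this point in $T/\WW$ has
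\[
\chi=\prod_{j=1}^3\bigl(z^2-a_ja_j'z+a_j^2+a_j'^2-4\bigr).
\]
Define the monic cubic $\pp$ by
\[
p_1=-\tfrac12\sum a_ja_j',\qquad \pp(2)=\prod(a_j'-a_j),\qquad \pp(-2)=-\prod(a_j'+a_j).
\]
Then $\qq=(\pp^2-\chi)/(z^2-4)$ is quadratic. Its leading coefficient is
\[
4-\sum_{\text{edges}}a^2+\sum_{\text{faces}}aaa+\tfrac14\sum_j(a_ja_j')^2-\tfrac12\sum_{j<k}a_ja_j'a_ka_k'=\tfrac14\det\Gamma=y^2 .
\]
Changing the sign of one $g_i$ rescales these data by $-1$, so we have a map $\mathcal T\to\cC$.

The two orientations agree up to a constant sign. To see that the sign is $+$, take $g_1=\operatorname{diag}(t,1)$ and $g_2=g_3=g_4=1$. Then $\pp=(z-1-t)^3$. The corresponding cocharacter of $T$ is a weight of the triple product at the vertex $1$, hence is conjugate to $\cw$.

We therefore have a map $\mathcal T\to\cC_2$. Both varieties have degree $4$ over $T/\WW_2$. A fiber of $\mathcal T$ consists of the points $(\pm(a,a'),\pm y)$, and these have distinct images. So the map is birational. The quotient measure is $\doteq\prod_jda_j\,da_j'/|y|$, which is $\doteq|D_2|^{1/2}d\mu$.
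\end{proof}

\subsection{Wigner's formula for $\PGL_2$}

\begin{proposition}\label{wigner2}
\begin{itemize}
\item[(a)] On $\cC$, and on any generically finite cover of it, every power of the logarithmic norm of a dense open subvariety is $\mu$-integrable.
\item[(b)] For tempered $\pi$, we have $\int_{\cC_2}\prod_e\Theta_e^\natural\,d\mu\doteq\{\pi\}^2+\{\pi'\}^2$.
\end{itemize}
\end{proposition}

\begin{proof}
On $R'\backslash R'^4/R'$ use the compact formula \cite[Proposition 6.1.1]{VW}; the six Jacquet--Langlands signs cancel. We turn to $R$.

Realize $\pi_e$ in $L^2(Y_e)$. For a principal series take $Y_e=\mathbb P^1$, with a line bundle that we suppress. For a discrete series take $Y_e=R$, using matrix coefficients against one smooth vector. Let $K_e$ be the kernel of the projection onto $\pi_e$. It is the delta kernel in the first case. In the second case it is $f_e(g^{-1}g')$, for a coefficient $f_e$ with $\theta_{f_e}=\Theta_e$.

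Put $Y=\prod Y_e$. Vectors are then functions on $Y\times Y$, and $\Lambda^{\mathrm e}$ is integration over the diagonal. Call a point of $Y\times Y$ generic if the points of $\mathbb P^1$ at each vertex are distinct. The group $R^4$ is transitive on such configurations, and all our functions are uniformly smooth in the remaining variables. So an equivariant identity, or a convergence statement, which holds almost everywhere holds at every generic point. The integrals in the next two paragraphs converge absolutely, because the pairings of absolute values that occur are bounded by $\Xi$ \cite{CHH}.

By multiplicity one, $\int_{R^4}v(h(\eta,\eta'))\,dh=\Lambda^{\mathrm v}(v)\phi(\eta,\eta')$ for some function $\phi$. Exchanging the integrals in the second formula of \eqref{VWdef} gives
\[
\{\pi\}=\int_{R\backslash Y}\phi(\eta,\eta)\,d\eta .
\]

Let $w$ be a test function on $Y\times Y$. By the first formula of \eqref{VWdef}, $\Lambda^{\mathrm v}$ takes the value $\int w\bar\phi$ on its projection. Applying the second formula to this projection, we find
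\[
\{\pi\}\,\bar\phi(\eta,\eta')=\int_{R\backslash R^4}\prod_{e=ij}K_e(g_i\eta_e,g_j\eta_e')\,dg .
\]
The delta kernels restrict this integral to a submanifold. Both sides vanish if there is no invariant functional. Hence, as an iterated integral,
\begin{equation}\label{iterated}
\{\pi\}^2=\int_{R\backslash Y}\int_{R\backslash R^4}\prod_eK_e(\eta_e,x_e\eta_e)\,dg\,d\eta,\qquad x_{ij}=g_i^{-1}g_j .
\end{equation}
If the order can be reversed, each principal series contributes a sum over the fixed points of $x_e$, which is $\Theta_e(x_e)$.

First let all $\pi_e$ be induced from the trivial character. Everything is positive, so we may reverse the order. We find that $\cC\times_{T/\WW}T$ has finite $\mu$-volume, and this holds over every finite extension of $F$. Thus $\Omega$ has at most simple poles on a smooth proper model where its divisor has normal crossings. Equivalently, all its log discrepancies are positive. This property passes both up and down generically finite covers, and it implies (a).

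In general, insert into \eqref{iterated} the $R$-invariant cutoff $\|\eta_{\mathrm d}^{-1}v\|\le q^n$, where $\eta_{\mathrm d}$ denotes the variables on the edges carrying discrete series. If there are at least two such edges, let $v$ be the sum of the invariant vectors in $\Ad_e\otimes\Ad_{e'}$ over pairs of them. If there is only one, let $v\in\Ad$ have eigenvalues $\pm1$, with eigenlines two of the points of $\mathbb P^1$. The pair $((x_e),v)$ is generic as long as no two $x_e$ share a fixed point.

Choose a semialgebraic section of $R\backslash R^4\to R\backslash R^4/R$. On it, $\ell$ is bounded by a multiple of a logarithmic norm as in (a). By (a) and Lemma~\ref{trunc}, we may reverse the order of integration and then let $n\to\infty$. The discrete series contribute $\prod\Theta_e(x_e)$, and (b) follows.
\end{proof}

\section{Computations for $\PGSO_{12}$: proof of Theorem~\ref{wigner12}}\label{sec:D6}

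We use the notation of \S\ref{models}. In Proposition~\ref{criterion}, take $\rho$ to be the point mass at $w_1$, so that $\zeta_t(\Pi)=j_\Pi(t)$. We have $d=15$, and we take $k=7$. Let $v$ generate $\wedge^6(E\oplus0)$ in $\wedge^6V\otimes\nu^{-3}$. Its stabilizer $P^1$ contains $N$. It also contains the group $L=\mathrm{PGSp}(E)$, which commutes with $w_t$. Let $B_L=T_LN_L$ be the Borel subgroup of $L$, and $P_L$ the stabilizer of the plane spanned by $\epsilon_1,\epsilon_2$.

\subsection{Fourier inversion}
For $A\in J$ and $Y\in\mathfrak n_L$, put
\[
x_\nu(A,Y)=w_\nu\,\mathbf m(1+Y)\,\mathbf n\bigl((1-Y)^{-1}A(1+Y)^{-1}\bigr).
\]
Every $u\in N_E$ can be written as $u_0^*(1+Y)u_0$, uniquely up to $N_L$: solve $u_0^*u_0=\frac12(u+u^*)$. So conjugation gives an isomorphism of affine spaces
\[
(J\times\mathfrak n_L)\times^{N_L}N\longrightarrow Nw_\nu N .
\]
The character becomes $\psi(Y_1+Y_2+Y_3+A_0)$. Here the $Y_i$ are simple root coordinates on $\mathfrak n_L$, and $A_0=\langle\epsilon_1,A\epsilon_2\rangle$.

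In $I_n(f)$ write $t=\nu s^2$, with $\nu$ running over the square classes. Replace $g$ by $\cw(s)\tau g$, where $\tau\in T_L$ has simple root values $a_1,a_2,a_3$. The cutoff becomes $\kappa_n(\nu,g)$. The character becomes
\[
\psi(a_1Y_1+a_2Y_2+a_3Y_3+a_0A_0),\qquad a_0=s/(a_1a_2^2a_3).
\]
The changes of variable contribute $|s|^{15}$, and $|t|^{-7}$ contributes $|\nu|^{-7}|s|^{-14}$. So the measure on the torus is
\[
|s|\,d^\times s\,d\tau\doteq|a_2|\,da_0\,da_1\,da_2\,da_3 .
\]
Integration over $a_0,a_1,a_3$ imposes $A_0=Y_1=Y_3=0$. The last two conditions say that $Y$ lies in the nilradical of $P_L$.

What remains is an integral over $g\in B_L\backslash G$ and over $a_2$. We integrate first over $B_L\backslash P^1$, along which the cutoff is constant. This integral has compact support. Indeed, if $g^{-1}x_\nu(A,Y)g$ is bounded with $g=\mathbf m(h)\mathbf n(X)$ and $h\in\SL(E)$, then $X$ and $h^*(1+Y)h$ are bounded. So $h^*h$ is bounded, and $g$ is bounded modulo $L$.

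We may therefore average over $B_L\backslash P_L$. The abelianization of the nilradical of $P_L$ is the space of $2\times2$ matrices; write $\bar Y$ for the image of $Y$. Under the averaging, the linear forms $a_2Y_2$ with the measure $|a_2|\,da_2$ sweep out the cone $\det=0$ with its Leray measure $\int_F\psi(c\det)\,dc$. This measure is its own Fourier transform, because $\psi(c\det)$ transforms to $|c|^{-2}\psi(-c^{-1}\det)$. Consequently
\begin{equation}\label{unfolded}
I_n(f)\doteq\sum_\nu|\nu|^{-7}\int_{P_L\backslash G}\kappa_n(\nu,g)\int_{\substack{A_0=Y_1=Y_3=0\\ \det\bar Y=0}}f^g(x_\nu(A,Y))\,dA\,dY\,dg .
\end{equation}
No oscillation is left. We will see that the right side converges absolutely.

\subsection{A cross section}
Put $M=z-A-\delta Y$ and $x=x_\nu(A,Y)$. We have $V=E\oplus xE$, and on $E$,
\[
x^2=x\,(1-Y)^{-1}A-\nu(1-Y)^{-1}(1+Y).
\]
It follows that
\begin{equation}\label{M}
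\chi(z)=\det M,\qquad \lambda\,(u,(\lambda-x)^{-1}u)=\langle u,M^{-1}u\rangle\quad(u\in\ker Y).
\end{equation}

Let $\mathcal A$ and $\mathcal Y$ be the alternating and symmetric forms $-\langle\cdot,A\cdot\rangle$ and $-\langle\cdot,Y\cdot\rangle$. For generic $Y$ in \eqref{unfolded}, the radical of $\mathcal Y$ is a Lagrangian containing $\epsilon_1,\epsilon_2$. The group $P_L$ is transitive on such $Y$. So we may assume that the only nonzero entries of $\mathcal Y$ are
\[
\mathcal Y(\epsilon_1',\epsilon_3')=\mathcal Y(\epsilon_2',\epsilon_2')=1 .
\]
The stabilizer is generated by a Borel subgroup of $\SO_3$ and the substitutions $\epsilon_j'\mapsto\epsilon_j'+\sum s_{jk}\epsilon_k$, with $s$ symmetric.

We have $\mathcal A(\epsilon_1,\epsilon_2)=0$. Put $y=\mathcal A(\epsilon_1,\epsilon_3)$, and normalize a generic $\mathcal A$ as follows.
\begin{itemize}
\item The unipotent subgroup of $\SO_3$ kills $\mathcal A(\epsilon_2,\epsilon_3)$, with Jacobian $|y|$.
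\item The five $s_{jk}$ other than $s_{22}$ kill $\mathcal A(\epsilon_1,\epsilon_2')$, $\mathcal A(\epsilon_1,\epsilon_3')$ and all $\mathcal A(\epsilon_3,\epsilon_j')$, with Jacobian $|y|^5$.
\item The torus makes $\mathcal A(\epsilon_2,\epsilon_3')=1$. Then $s_{22}$ kills $\mathcal A(\epsilon_2',\epsilon_3')$.
\end{itemize}
This uses up the group exactly. In the basis $\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_1',\epsilon_2',\epsilon_3'$, the form $\langle\cdot,M\cdot\rangle$ is now
\[
\begin{pmatrix}
0&0&y&z+b_1&0&0\\
0&0&0&b_3&z+b_2&1\\
-y&0&0&0&0&z\\
-z-b_1&-b_3&0&0&b_4&\delta+b_5\\
0&-z-b_2&0&-b_4&\delta&0\\
0&-1&-z&\delta-b_5&0&0
\end{pmatrix},
\]
and the quotient measure is $\doteq|y|^6\,dy\,db_1\cdots db_5$. The determinant is $\pp^2-\delta^2\qq$, with
\[
\pp=(z+b_2)(z^2+b_1z-yb_5)+yb_4,\qquad \qq=y^2\bigl((z+b_2)^2+2b_3\bigr).
\]
The Jacobian of $b\mapsto(p_1,p_2,p_3,q_1,q_0)$ is a constant times $y^6$. So the quotient measure, with the factor $|\nu|^{-7}$, is $\doteq d\mm$.

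The $(4,4)$ cofactor is $y^2\delta$. By \eqref{resolvent} and \eqref{M} with $u=\epsilon_1$, the element $x$ is principal. For all $(A,Y)$, the cubic $\pp$ is the Pfaffian of $z-A$, and $\chi(\pm2\sqrt\nu)=\pp(\pm2\sqrt\nu)^2$. So the orientation of $x$ is that of \S\ref{defC} up to a constant sign. Taking $Y=0$ and $A$ scalar shows that the sign is $+$.

\subsection{Conclusion}\label{concl}
We have shown that
\[
I_n(f)\doteq\int_{\cC}\int_Gf(g^{-1}xg)\,\kappa_n(\nu,g)\,dg\,d\mm ,
\]
provided that this converges absolutely.

We check that $(x,v)$ is generic on a dense open set. The function $y^2$ is a coordinate on the adjoint quotient of $\Spin_{12}$, and its zero locus is not the discriminant. So it does not become a square on the torus. The monodromy of $G_x$ over the cross section is therefore all of $\WW$. Now $v$ is the square of a spinor, and $\WW$ permutes the weights of the half-spin representation transitively. Since one component of the spinor is nonzero, generically all are.

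By Lemma~\ref{trunc}, \eqref{mmu} and Proposition~\ref{wigner2}(a), the double integral converges absolutely and tends to $\int\theta_f\,d\mm$. Proposition~\ref{criterion} now gives Theorem~\ref{wigner12}, including the existence of the limit in Definition~\ref{symboldef}. \qed

\section{Computations for $\PGSO_8$}\label{sec:D4}

A point of $\cC_1$ determines a stable class in $\PGSO_8\times R^2$.

\begin{proposition}\label{vanish}
The $\PGSO_8$-component of a generic point of $\cC_1(F)$ has a principal representative $x$. If $\Pi$ is a nongeneric irreducible tempered representation of $\PGSO_8$, then for all tempered $\pi_{13},\pi_{24}$,
\[
\int_{\cC_1}\Theta_\Pi^\natural(x)\,\Theta_{13}^\natural\Theta_{24}^\natural\,d\mu=0 .
\]
\end{proposition}

\subsection{The family}
Now let $E$ be a symplectic plane with basis $e_1,e_2$, and put
\[
V=(F^2\otimes E)\oplus V_4,\qquad V_4=F^2\otimes F^2 .
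\]
We identify $E$ with the first summand of $F^2\otimes E$. Fix $d_a,d_b\in F^\times$, and put $\nu=d_ad_b$,
\[
a=\begin{pmatrix}0&-d_a\\1&\alpha\end{pmatrix},\quad b=\begin{pmatrix}0&-d_b\\1&\beta\end{pmatrix},\quad
\iota_a=(2a-\alpha)\otimes1,\quad \iota_b=1\otimes(2b-\beta).
\]
Let $e_3\in V_4$ be the tensor product of the first basis vectors. Scale the form on $V_4$ so that $(e_3,\iota_a\iota_be_3)=1$. The flag $e_1,e_2,e_3$ defines $N$.

For $c\in F$ and $v_1,v_2\in V_4$, put
\[
\xi=c\,e_1\wedge e_2+e_1\wedge v_1+e_2\wedge v_2,\qquad x=x_{\alpha\beta}\,\frac{1+\xi}{1-\xi},\qquad x_{\alpha\beta}=w_\nu\oplus(a\otimes b).
\]
The Cayley transforms of the $\xi$ form the unipotent radical of the stabilizer of $E$. The group $\SL(E)$ commutes with $x_{\alpha\beta}$ and acts on $(v_1,v_2)$.

\emph{Our family consists of those $x$ with $v_1,v_2\perp e_3$, modulo $\SL(E)$.} A cross section is
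\[
v_1=(\iota_a+l_1)e_3,\qquad v_2=\tfrac12(y\iota_b+l_2)e_3 .
\]
The quotient measure $ds$ is Lebesgue measure in $c$ and in the Pl\"ucker coordinates $y,\ yl_1,\ l_2$.

We compute the invariants of $x$. Let $\chi_4$ be the polynomial of $a\otimes b$ and $\chi_8$ that of $x$. Put $\mathcal R=(\lambda+x_{\alpha\beta})(\lambda-x_{\alpha\beta})^{-1}$, so that
\[
\lambda-x=(\lambda-x_{\alpha\beta})(1-\mathcal R\xi)(1-\xi)^{-1}.
\]
The form $(\cdot,\mathcal R\cdot)$ on $E$ is $2z^{-1}\langle\cdot,\cdot\rangle$. Taking a Schur complement on the span of $e_1,e_2,v_1,v_2$, we find
\[
\chi_8=\chi_4\det M,\qquad \lambda\,(e_2,(\lambda-x)^{-1}e_2)=-(M^{-1})_{22},
\]
where
\[
M=(z+2c)\begin{pmatrix}0&1\\-1&0\end{pmatrix}-2\bigl((v_i,\mathcal Rv_j)\bigr)_{i,j}.
\]
On $V_4$, put $z'=z-\frac12\alpha\beta$, $L_a=\frac12\beta z-d_b\alpha$ and $L_b=\frac12\alpha z-d_a\beta$. Then
\[
\chi_4\mathcal R=\delta z'+\tfrac12\delta\,\iota_a\iota_b+L_a\iota_a+L_b\iota_b .
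\]
Substituting, we obtain $\chi_4\chi_8=\pp^2-\delta^2\qq$, with
\begin{align*}
\pp&=(z+2c)\chi_4+yl_1L_a-l_2L_b,\\
\qq&=\bigl(yz'-\tfrac12l_1l_2\bigr)^2-\tfrac14(l_1^2-\iota_a^2)(l_2^2-y^2\iota_b^2).
\end{align*}
Also $(v_1,\mathcal Rv_1)=\delta(l_1^2-\iota_a^2)/2\chi_4$. Hence $(M^{-1})_{22}$ is a constant multiple of $\delta/\chi_8$, and $x$ is principal.

A point of $\cC_1$ amounts to a tuple $(d_a,d_b,\alpha,\beta,y,\pp,\qq)$ such that $\chi_4$ divides $\pp^2-\delta^2\qq$, up to rescaling $a$ and $b$. The divisibility determines $q_1$ and $q_0$. The polynomials $\chi_4,L_a,L_b$ are generically a basis of the quadratics. So our family parametrizes $\cC_1(F)$ as $d_a,d_b$ run through the square classes. The orientation of $x$ is correct up to a constant sign, which we absorb into the identification of $\PGSO(V)$ with $\PGSO_8$.

For $d_a=d_b=1$, the square roots $\pp(\pm2)/(\alpha\mp\beta)$ of $\chi_8(\pm2)$ equal $-(yl_1\pm l_2)$ plus functions of $c,\alpha,\beta$. The first coefficient of $\chi_8$ is $4c-\alpha\beta$. The second is $-y^2$ plus a function of the other variables. By the Jacobian formula of \S\ref{three},
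\begin{equation}\label{dsmu}
d\alpha\,d\beta\,ds\ \text{ is a constant multiple of }\ |D_1|^{1/2}d\mu
\end{equation}
for each fixed $d_a,d_b$.

\subsection{Proof of Proposition~\ref{vanish}}
Let $\alpha_1$ be the simple root of $\SL(E)$, and $\alpha_2$ the central simple root. Let $\alpha_3,\alpha_4$ be those of $\SO(V_4)$, and $\alpha_0$ the highest root. The element $x_{00}$ is relevant, with $N_w=N_{\alpha_1}$. The coset $x_{00}N$ has coordinates $\alpha,\beta,\xi$ and $Y\in N_{\alpha_1}$. After rescaling by a torus element, its character is $\psi(Y+(v_2,e_3)+\alpha+\beta)$.

Let $\varphi(\alpha,\beta)$ be the Fourier transform of some $\hat\varphi\in C_c^\infty(F^\times\times F^\times)$. Apply Proposition~\ref{criterion} with $\cw=\alpha_0^\vee$, $d=10$, $k=4$ and $v=e_1\wedge e_2$. Take for $\rho$ the measure
\[
\hat\varphi(a_3,a_4)\,|a_3a_4|^{-1}d^\times a_3\,d^\times a_4\quad\text{on the elements }\alpha_3^\vee(a_3)\alpha_4^\vee(a_4)x_{00}.
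\]
If $\tau\in T$ has simple root values $a_i$ and $t=\alpha_0(\tau)=a_1a_2^2a_3a_4$, then
\[
\cw(t)\alpha_3^\vee(a_3)\alpha_4^\vee(a_4)x_{00}=\tau x_{00}\tau^{-1}.
\]
Given $(t,a_3,a_4)$, the element $\tau$ is unique up to the torus of $\SL(E)$.

Replace $g$ by $\tau g$ in $I_n(f)$, and integrate over that torus as well. The cutoff becomes $\kappa_n(1,g)$. The changes of variable contribute the modulus of $\tau$ on $N/N_{\alpha_1}$, which is $|t|^5|a_3a_4|$. So we integrate the character
\[
\bar\psi\bigl(a_1Y+a_2(v_2,e_3)+a_3\alpha+a_4\beta\bigr)\quad\text{against}\quad\hat\varphi(a_3,a_4)\,|a_2|\,da_1\,da_2\,da_3\,da_4 .
\]
The variables $a_1,a_3,a_4$ impose $Y=0$ and produce $\varphi(\alpha,\beta)$.

Next integrate $g$ along $\SL(E)N$, modulo the Borel subgroup of $\SL(E)$. This group fixes $v$, and the integral has compact support because $Nx_{00}N$ is closed. The linear forms $a_2(v_2,e_3)$, with the measure $|a_2|\,da_2$, sweep out all combinations of $(v_1,e_3)$ and $(v_2,e_3)$ with Lebesgue measure. This imposes $v_1,v_2\perp e_3$. Hence
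\[
I_n(f)\doteq\int\varphi(\alpha,\beta)\int_Gf(g^{-1}xg)\,\kappa_n(1,g)\,dg\,ds\,d\alpha\,d\beta .
\]

As in \S\ref{concl}, the monodromy is the whole Weyl group. It is transitive on the roots, so $(x,v)$ is generic. Lemma~\ref{trunc}, \eqref{dsmu} and Proposition~\ref{wigner2}(a) give absolute convergence and identify the limit. By Proposition~\ref{criterion}, for nongeneric $\Pi$ we get
\[
\int\Phi\varphi=0,\qquad\text{where }\Phi(\alpha,\beta)=\int\Theta_\Pi(x)\,ds .
\]

This holds for $\varphi=\varphi_1\otimes\varphi_2$ whenever $\int\varphi_1=\int\varphi_2=0$. For arbitrary test functions $\varphi_i$, subtract a multiple of the normalized indicator of a large ball. The corrections tend to $0$, since $\Phi/\bigl(\max(1,|\alpha|)\max(1,|\beta|)\bigr)$ is integrable by Proposition~\ref{wigner2}(a). Thus $\Phi=0$ almost everywhere. By \eqref{dsmu}, the proposition follows. \qed

\section{Endoscopic transfer: proof of Theorem~\ref{main}}\label{sec:end}

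\subsection{Transfer factors}
Let $G'=\mathrm G(\SO_{2n_1}\times\SO_{2n_2})/\Gm$ be a split endoscopic group of $G=\PGSO_{2n}$, with $n_1,n_2$ even. The transfer $\Theta$ of a stable character $S$ is given by
\begin{equation}\label{transfer}
\Theta^\natural(\gamma)=\sum_{\gamma'}\Delta(\gamma',\gamma)\,S^\natural(\gamma').
\end{equation}
The sum is over the $F$-points of $T/\WW_{G'}$ above the class of $\gamma$, and $\Delta$ omits the discriminant factor.

\begin{lemma}\label{factor}
If $\gamma$ is principal and strongly regular, then $\Delta(\gamma',\gamma)=1$ for every $\gamma'$ in \eqref{transfer}.
\end{lemma}

\begin{proof}
Work in the similitude group. The element $\gamma'$ gives decompositions $\chi=\chi_1\chi_2$ and $V=V_1\oplus V_2$. Identify $V_2$ with the \'etale algebra $\mathsf A$ generated by $\gamma$ on it. The form is $\operatorname{Tr}(cu\bar v)$, with $c\in\mathsf A^+=F[z_\gamma]$. Let $\sgn$ be the quadratic character of $\mathsf A/\mathsf A^+$. It is trivial on $F^\times$, because $V_2$ has trivial discriminant. We claim that
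\begin{equation}\label{Deltaformula}
\Delta(\gamma',\gamma)=\sgn\bigl(c\,\chi'(z_\gamma)\bigr).
\end{equation}
This implies the lemma, since for principal $\gamma$ the argument is a scalar times a norm.

For $\nu=1$, \eqref{Deltaformula} is Waldspurger's formula \cite[\S1.10]{Wa2}, after discarding scalars and the norm of $1+\gamma$. So it suffices to show that the ratio of the two sides is constant as $\gamma$ varies in its torus.

The form with $c=1/\chi_2'(z_\gamma)$ has trivial discriminant, and $1,\gamma,\dots,\gamma^{n_2-2}$ span an isotropic subspace. So it is always split, and $\sgn\chi_2'(z_\gamma)$ is constant. In the notation of \cite[\S3]{LS}, only $\Delta_{II}$ and $\Delta_{III_2}$ vary. We must show that their product is proportional to $\sgn\chi_1(z_\gamma)$.

Let $\Sigma_i$ be the set of weights on $V_i$. The roots outside $G'$ are the $\lambda-\mu$ with $(\lambda,\mu)\in\Sigma_2\times\Sigma_1$. Order the coordinates so that those of $V_2$ come first. The sign of such a root then depends only on $\lambda$. Extend $\sgn$ to a character $\eta$ of $\mathsf A^\times$. This is a set of $\chi$-data for $\Sigma_2$, which we pull back by norms to $\Sigma_2\times\Sigma_1$. Then $\Delta_{II}$ is proportional to
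\[
\eta\Bigl(\prod_\mu\bigl(\gamma/\mu(\gamma)-1\bigr)\Bigr)=\eta(\gamma)^{n_1}\sgn\chi_1(z_\gamma).
\]
It remains to see that $\Delta_{III_2}=\eta(\gamma)^{-n_1}$. Its parameter is the inverse of the cochain of \cite[\S2.5]{LS} for $\Sigma_2\times\Sigma_1$, times the ratio of the Tits sections for the two dual groups.

\emph{The Tits sections agree on $\WW_{G'}$.} Their $2$-cocycles agree, because $\sum_\mu(\lambda-\mu)=n_1(\lambda-\bar\lambda)$ is divisible by $2$. So it suffices to compare them on simple reflections. All simple roots of $G'$ but one are simple in $G$. The remaining reflection is $us_nu^{-1}$, with lengths adding, where $u$ moves two coordinates past those of $V_1$. The sum of the roots inverted by $u^{-1}$ is divisible by $2$, so the Tits lifts of $u$ and $u^{-1}$ are mutually inverse. The lift of $us_nu^{-1}$ is thus the Tits element of a suitable root vector, which we include in the pinning.

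\emph{The cochain.} For a Galois set $\Sigma$ with involution, the cochain takes values in the anti-invariant subtorus of $(\mathbb C^\times)^\Sigma$. It is determined, up to a coboundary, by its own coboundary and by the restriction of each coordinate to its stabilizer, which is the $\chi$-datum. This follows from Shapiro's lemma and Hilbert's Theorem 90. So the cochain for $\Sigma_2\times\Sigma_1$ is pulled back from that for $\Sigma_2$. Its image in the dual torus is obtained through $\lambda\mapsto n_1(\lambda-\bar\lambda)$. It is therefore the parameter of $\gamma\mapsto\eta(\gamma)^{n_1}$, as required.
\end{proof}

\subsection{The end of the proof}
Let $\Theta^{(8)},S,\Theta^{(12)}=\sum a_\Pi\Theta_\Pi$ be as in Definition~\ref{liftdef}. All the following integrals converge absolutely, by Proposition~\ref{wigner2}(a). We have
\begin{align*}
\sum_{\Pi\text{ generic}}a_\Pi\{\Pi\}^2
&\doteq\int_{\cC}\Theta^{(12)\natural}(x)\,d\mu &&\text{by Theorem~\ref{wigner12} and \eqref{mmu},}\\
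&=\int_{\cC_1}S^\natural\,\Theta_{13}^\natural\Theta_{24}^\natural\,d\mu &&\text{by \eqref{transfer} and Lemma~\ref{factor},}\\
&=\int_{\cC_1}\Theta^{(8)\natural}(x)\,\Theta_{13}^\natural\Theta_{24}^\natural\,d\mu &&\text{by Proposition~\ref{vanish},}\\
&=\int_{\cC_2}\prod_e\Theta_e^\natural\,d\mu &&\text{by \eqref{transfer} and Lemma~\ref{factor},}\\
&\doteq\{\pi\}^2+\{\pi'\}^2 &&\text{by Proposition~\ref{wigner2}(b).}
\end{align*}
This proves Theorem~\ref{main}. \qed

\end{document}
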